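\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\Knum}{\mathrm{K}_{\mathrm{num}}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\GL}{\widetilde{\mathrm{GL}}^+(2,\mathbb{R})}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Hom}{Hom}
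\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Stability and hyperplane sections of Gushel--Mukai varieties]
{Bridgeland stability and hyperplane sections of Gushel--Mukai varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08; secondary 14J45}
\keywords{Stability conditions, Kuznetsov components, Gushel--Mukai varieties}

\begin{abstract}
Let $Y$ be a smooth hyperplane section of a Gushel--Mukai variety $X$ of
dimension at least four, and suppose that the even-dimensional member of the
pair is not Hodge-special. Feyzbakhsh, Guo, Liu, and Zhang proved that pull-back
and push-forward between the Kuznetsov components of $X$ and $Y$ preserve and
reflect Bridgeland semistability, and they determined when the image of an object
is stable. We give a short proof of their theorem in full. Two test objects show
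that one of the functors moves phases by at most one, and the central charge then
forces both functors to preserve phases. This replaces the double induction of the
original proof.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Moduli spaces of stable objects in K3 categories supply many of the known
projective hyperk\"ahler manifolds. When the K3 category comes from a Fano variety,
one can look for Lagrangian subvarieties of these moduli spaces by pushing objects
forward from a hyperplane section. For this one must know that the objects stay
stable.

We study this question for Gushel--Mukai (GM) varieties. A GM variety $W$ of
dimension $d\geq 3$ has a semi-orthogonal decomposition
\begin{equation}\label{eq-sod}
\D^b(W)=\langle \Ku(W),\cB_W,\cB_W(1),\dots,\cB_W(d-3)\rangle,
\qquad \cB_W:=\langle \oh_W,\cU_W^\vee\rangle,
\end{equation}
where $\cU_W$ comes from the tautological rank two bundle on $\Gr(2,5)$
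\cite[Proposition 2.3]{KP18}. The Kuznetsov component $\Ku(W)$ is a K3 category
for even $d$ and an Enriques category for odd $d$. In both cases it carries
Serre-invariant stability conditions \cite{BLMS23,PPZ22,PR21}.

\subsection*{Stability under push-forward and pull-back}
A smooth hyperplane section $j\colon Y\hookrightarrow X$ gives functors
\[
j^*\colon \Ku(X)\to\Ku(Y),\qquad \pr_X\circ j_*\colon \Ku(Y)\to \Ku(X),
\]
where $\pr_X$ is the projection recalled in Section \ref{subsec-ku}. The following
is the main theorem of Feyzbakhsh, Guo, Liu, and Zhang
\cite[Theorem 1.1]{FGLZ25}, in its complete form.

\begin{theorem}[{\cite[Theorem 4.8]{FGLZ25}}]\label{thm-main}
Let $j\colon Y\hookrightarrow X$ be a smooth hyperplane section of a GM variety of
dimension $n\geq 4$, such that the even-dimensional member of $\{X,Y\}$ is not
Hodge-special. Fix any Serre-invariant stability conditions $\sigma_X$ on $\Ku(X)$
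and $\sigma_Y$ on $\Ku(Y)$.
\begin{enumerate}
\item For $E\in\Ku(Y)$, the object $\pr_X(j_*E)$ is semistable exactly when $E$ is.
It is stable exactly when $E$ is stable and is not isomorphic to $j^*F$ for any
stable $F\in \Ku(X)$.
\item For $F\in\Ku(X)$, the object $j^*F$ is semistable exactly when $F$ is.
It is stable exactly when $F$ is stable and is not isomorphic to $\pr_X(j_*E)$ for
any stable $E\in\Ku(Y)$.
\end{enumerate}
\end{theorem}

Our purpose is to give a simpler proof. Write $\Phi$ for the functor from the
Enriques category to the K3 category and $\Psi$ for its left adjoint. The composite
$\Psi\Phi$ preserves semistability and phases for formal reasons. After a
normalization, the functors also respect central charges up to positive factors.
The argument then has two steps.
\begin{itemize}
\item Testing against two objects, of phases $0$ and $\frac12$, shows that $\Psi$
moves phases by at most $1$ (Lemma \ref{lem-bound}).
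\item Let $E$ be semistable, and suppose that the first Harder--Narasimhan factor
$A$ of $\Phi E$ has phase $\alpha>\phi(E)$. The first step and the semistability of
$\Psi\Phi E$ put all phases of $\Psi A$ in $[\alpha-1,\alpha)$. This is impossible,
since the central charge of $\Psi A$ has argument $\pi\alpha$
(Lemma \ref{lem-exact}).
\end{itemize}

These two lemmas replace the core of \cite[Section 3]{FGLZ25}, which is a double
induction on $\dim\Ext^1$, with a case analysis of cohomology objects for each
functor and spectral sequence arguments for the borderline cases. The
normalization also needs less. In \cite{FGLZ25} one first shows that the K3
category has a single $\GL$-orbit of stability conditions, whereas here this comes
out as a consequence (Remark \ref{rmk-unique}).

No result of \cite{FGLZ25} is used. Beyond generalities on derived categories and
stability conditions, we quote Mukai's inequality (Lemma \ref{lem-mukai}) and three
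facts about a single Kuznetsov component (Theorem \ref{thm-known}): its Serre
functor, its numerical Grothendieck group, and the existence of semistable objects
in odd dimension.

\subsection*{Related work}
The plan of proving an abstract criterion for an adjoint pair, and of verifying it
on objects with small $\Ext^1$, is that of \cite{FGLZ25}. Bounding phases by Euler
characteristics against small stable objects is an idea found in the uniqueness
theorems of \cite{JLLZ24,FP23} and in \cite[Lemma 3.9]{FGLZ25}. That lemma bounds
$\phi^+$ from below and $\phi^-$ from above; Lemma \ref{lem-bound} gives bounds in
the opposite directions, which control all the factors. Lemma \ref{lem-exact}
adapts to an adjoint pair Bridgeland's argument that nearby slicings with the same
central charge coincide \cite[Lemma 6.4]{Bri07}; see also \cite{FLZ22}.
Lemma \ref{lem-triangles} is known from \cite{KP21} and
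\cite[Lemma 4.10]{FGLZ25}, and Lemma \ref{lem-small} is a standard use of Mukai's
inequality (cf.~\cite[Lemma 4.1]{FLM23} and \cite[Lemma 4.12]{FGLZ25}). We prove
both below.

For cubic fourfolds, a generic form of the push-forward statement is proved by
induction in \cite[Theorem 8.2]{LLPZ24}. Another line of work, going back to
\cite{Pol07}, \emph{constructs} stability conditions by transport along a functor;
see \cite[Section 8.2]{HKKP26} and, for hyperplane sections of hypersurfaces,
\cite{Wu26,ALT26}. To obtain Theorem \ref{thm-main} in that way, one would have to
construct the transported slicing and then identify it with the given one by a
uniqueness theorem. We compare the two given slicings directly.

\subsection*{Plan of the paper}
Section \ref{sec-prelim} recalls what we need about stability conditions.
Section \ref{sec-criterion} proves the abstract criterion,
Theorem \ref{thm-criterion}. Section \ref{sec-GM} checks its hypotheses for GM
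varieties and deduces Theorem \ref{thm-main}.

\subsection*{Notation and conventions}\leavevmode
\begin{itemize}
\item We work over $\CC$. In all our triangulated categories,
$\bigoplus_k\Ext^k(E,F)$ is finite-dimensional. We put $\hom:=\dim\Hom$ and
$e(E):=\dim\Ext^1(E,E)$.
\item The Euler form is $\chi$, and $[E]$ is the class of $E$ in the numerical
Grothendieck group $\Knum$.
\item Stability conditions are numerical and have the support property with respect
to $\Knum$. Semistable objects are non-zero. HN stands for Harder--Narasimhan.
\end{itemize}

\section{Preliminaries}\label{sec-prelim}

\subsection{Stability conditions}
We follow \cite{Bri07}. Let $\sigma=(\cP,Z)$ be a stability condition. A semistable
object $E$ has a phase $\phi(E)$ and a mass $m(E)>0$, with
$Z(E)=m(E)\exp(\ii\pi\phi(E))$. The support property says that
$m(E)\geq c\,\|[E]\|$ for a fixed norm and a fixed $c>0$. For an interval $I$, the
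objects whose HN factors have phases in $I$ form an extension-closed subcategory
$\cP(I)$.

Each $\cP(\phi)$ is an abelian category of finite length, closed under direct
summands. Its short exact sequences are the exact triangles with vertices in
$\cP(\phi)$, its simple objects are the stable ones, and $m$ is additive on it.

The group $\GL$ acts on stability conditions without changing the stable or the
semistable objects. If $S$ is the Serre functor, $\sigma$ is \emph{Serre-invariant}
when $S\cdot\sigma$ lies in the orbit of $\sigma$. In our situation we will have
$S\cP(\phi)=\cP(\phi+2)$ for all $\phi$. Serre duality then gives, for semistable
$A$ and $B$,
\begin{equation}\label{eq-range}
\Hom(A,B)\neq 0\quad\Longrightarrow\quad 0\leq \phi(B)-\phi(A)\leq 2 .
\end{equation}

\subsection{Mukai's inequality}
We use the following form of \cite[Lemma 2.5]{BB17}.

\begin{lemma}[{\cite[Lemma 4.3]{FLM23}}]\label{lem-mukai}
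Let $A\to G\to B$ be an exact triangle in the bounded derived category of a smooth
projective variety. If $\Hom(A,B)=0$ and $\Ext^2(B,A)=0$, then
$e(A)+e(B)\leq e(G)$.
\end{lemma}

In a subcategory with Serre functor $[2]$, the two vanishings are equivalent.

\section{Stability of images under adjoint functors}\label{sec-criterion}

Let $\cK_1$ and $\cK_2$ be triangulated categories with stability conditions
$\sigma_i=(\cP_i,Z_i)$, and let $\Phi\colon\cK_1\to\cK_2$ be an exact functor with a
left adjoint $\Psi$. We impose the following conditions.
\begin{enumerate}[label=\textbf{(C\arabic*)}]
\item\label{c-serre} Each $\cK_i$ has a Serre functor $S_i$, with
$Z_i\circ S_i=Z_i$ and $S_i\cP_i(\phi)=\cP_i(\phi+2)$ for all $\phi$.
\item\label{c-euler} For $E,E'\in\cK_1$, we have
$\chi(E,E')=-\Re\bigl(Z_1(E)\overline{Z_1(E')}\bigr)$.
\item\label{c-functors} We have $Z_2\circ\Phi=Z_1$, $Z_1\circ\Psi=2Z_2$, and
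$\Psi\Phi\,\cP_1(\phi)\subset\cP_1(\phi)$ for all $\phi$.
\item\label{c-test} For $\theta=0$ and $\theta=\frac12$, there is a non-zero
$C_\theta\in\cP_1(\theta)$ with $\Phi C_\theta\in\cP_2(\theta)$.
\end{enumerate}
By shifting, we get such an object $C_\theta$ for every $\theta\in\frac12\ZZ$. Serre
duality extends the adjunction to a chain
\begin{equation}\label{eq-adjoints}
S_2^{-1}\Phi S_1\ \dashv\ \Psi\ \dashv\ \Phi\ \dashv\ S_1\Psi S_2^{-1}.
\end{equation}

\begin{theorem}\label{thm-criterion}
Assume \ref{c-serre}--\ref{c-test}. Let $\Theta$ be $\Phi$ or $\Psi$, let $\Theta'$
be either one of its two adjoints, and let $E$ be an object in the source of
$\Theta$.
\begin{enumerate}
\item $\Theta E$ is semistable of phase $\phi$ if and only if $E$ is.
\item $\Theta E$ is stable if and only if $E$ is stable and is not isomorphic to
$\Theta'F$ for any stable $F$.
\end{enumerate}
\end{theorem}

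\subsection{Two lemmas}

\begin{lemma}\label{lem-bound}
For every $\phi\in\RR$, we have $\Psi\,\cP_2(\phi)\subset\cP_1([\phi-1,\phi+1])$.
\end{lemma}

\begin{proof}
For semistable $M,N\in\cK_1$, we have
\begin{equation}\label{eq-nonzero}
\tfrac12<\phi(N)-\phi(M)<\tfrac32\quad\Longrightarrow\quad\Hom(M,N)\neq0 .
\end{equation}
Indeed, $\chi(M,N)>0$ by \ref{c-euler}, while $\Ext^k(M,N)=0$ for all even $k\neq0$
by \eqref{eq-range}.

Let $0\neq F\in\cP_2(\phi)$ and $G:=\Psi F$, which is non-zero by \ref{c-functors}.
For $\theta\in\frac12\ZZ$ we have $\Hom(G,C_\theta)=\Hom(F,\Phi C_\theta)$, so
\ref{c-test} and \eqref{eq-range} give
\begin{equation}\label{eq-test}
\Hom(G,C_\theta)\neq0\quad\Longrightarrow\quad\phi\leq\theta\leq\phi+2 .
\end{equation}

Let $G'\to G\to B$ be the triangle in which $B$ is the last HN factor of $G$, of
phase $\beta$. Choose $\theta\in\frac12\ZZ$ with $\beta+\frac12<\theta\leq\beta+1$.
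Then $\Hom(B,C_\theta)\neq0$ by \eqref{eq-nonzero}. This space injects into
$\Hom(G,C_\theta)$, because $G'[1]\in\cP_1(>\theta)$ gives
$\Hom(G'[1],C_\theta)=0$. By \eqref{eq-test}, $\phi\leq\theta\leq\beta+1$.

Let $A\to G\to G''$ be the triangle in which $A$ is the first HN factor of $G$, of
phase $\alpha$. Choose $\theta\in\frac12\ZZ$ with
$\alpha+1\leq\theta<\alpha+\frac32$. Then $\Hom(A,C_\theta)\neq0$ by
\eqref{eq-nonzero}. This space is a quotient of $\Hom(G,C_\theta)$, because
$G''[-1]\in\cP_1(<\theta-2)$ and \eqref{eq-range} give $\Hom(G''[-1],C_\theta)=0$.
By \eqref{eq-test}, $\alpha+1\leq\theta\leq\phi+2$.

Thus $\phi-1\leq\beta\leq\alpha\leq\phi+1$.
\end{proof}

\begin{lemma}\label{lem-exact}
For every $\phi\in\RR$, we have $\Phi\,\cP_1(\phi)\subset\cP_2(\phi)$ and
$\Psi\,\cP_2(\phi)\subset\cP_1(\phi)$.
\end{lemma}

\begin{proof}
Let $0\neq E\in\cP_1(\phi)$; then $\Phi E\neq0$ by \ref{c-functors}. Let
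$A\to\Phi E\to G''$ be the triangle in which $A$ is the first HN factor, of phase
$\alpha$, and suppose that $\alpha>\phi$. In the triangle
\[
\Psi G''[-1]\to\Psi A\to\Psi\Phi E,
\]
both outer terms lie in $\cP_1(<\alpha)$: the left one by Lemma \ref{lem-bound},
since $G''\in\cP_2(<\alpha)$, and the right one by \ref{c-functors}. Hence so does
$\Psi A$. Combining this with Lemma \ref{lem-bound} for $A$, we obtain
\[
\Psi A\in\cP_1([\alpha-1,\alpha)).
\]
The set $\{r\exp(\ii\pi t): r>0,\ \alpha-1\leq t<\alpha\}$ is closed under addition,
so it contains the central charge of every non-zero object of this category. It
does not contain $Z_1(\Psi A)=2m(A)\exp(\ii\pi\alpha)$, a contradiction. So
$\alpha\leq\phi$.

Similarly, let $G'\to\Phi E\to B$ be the triangle in which $B$ is the last HN
factor, of phase $\beta$. If $\beta<\phi$, the triangle
$\Psi\Phi E\to\Psi B\to\Psi G'[1]$ and Lemma \ref{lem-bound} give
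$\Psi B\in\cP_1((\beta,\beta+1])$, which contradicts
$Z_1(\Psi B)=2m(B)\exp(\ii\pi\beta)$. So $\beta\geq\phi$, and
$\Phi E\in\cP_2(\phi)$.

Finally, let $F\in\cP_2(\phi)$ and let $M\in\cK_1$ be semistable. By the above and
\ref{c-serre}, both $\Phi M$ and $S_2^{-1}\Phi S_1M$ lie in $\cP_2(\phi(M))$. By
\eqref{eq-adjoints}, $\Hom(\Psi F,M)=0$ if $\phi(M)<\phi$, and $\Hom(M,\Psi F)=0$ if
$\phi(M)>\phi$. Hence $\Psi F\in\cP_1(\phi)$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem \ref{thm-criterion}]
By Lemma \ref{lem-exact}, \ref{c-serre}, and \ref{c-functors}, each functor in
\eqref{eq-adjoints} takes a semistable object to a non-zero semistable object of
the same phase. It therefore takes HN filtrations to HN filtrations, which
proves (1).

For (2), we may assume by (1) that $E$ is semistable of some phase $\phi$, and work
in the abelian categories $\cP_i(\phi)$. There $\Theta$ is exact and multiplies
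masses by a constant $a\in\{1,2\}$, while its left and right adjoints $\Theta^L$ and
$\Theta^R$ multiply masses by $2/a$. If $E$ is not simple, then neither is
$\Theta E$. So assume that $E$ is simple.

Suppose that $E\cong\Theta'F$ with $F$ stable. Then $F$ has phase $\phi$ and mass
$\frac12m(\Theta E)$, and adjunction gives a non-zero morphism between $F$ and
$\Theta E$. It cannot be an isomorphism, so $\Theta E$ is not simple.

Conversely, suppose there is an exact sequence $0\to F'\to\Theta E\to F''\to0$ with
$F',F''\neq0$. The adjoint morphisms $\Theta^LF'\to E$ and $E\to\Theta^RF''$ are
non-zero. As $E$ is simple, the first is surjective and the second is injective.
But
\[
m(\Theta^LF')+m(\Theta^RF'')=\tfrac2a\,m(\Theta E)=2m(E),
\]
so both are isomorphisms. It remains to choose the sequence with $F'$ simple if
$\Theta'=\Theta^L$, and with $F''$ simple if $\Theta'=\Theta^R$.
\end{proof}

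\begin{remark}
The eight conditions of \cite[Section 3]{FGLZ25} imply
\ref{c-serre}--\ref{c-test} for $\Phi=\Phi_*$ and $\Psi=\Phi^*$, so
Theorem \ref{thm-criterion} also contains \cite[Theorem 3.1]{FGLZ25}. It requires
no involution of $\cK_2$, no information on $\Phi\Psi$, and no assumption on the
rank of $\Knum(\cK_2)$. Two test objects take the place of two infinite families.
\end{remark}

\section{Application to Gushel--Mukai varieties}\label{sec-GM}

\subsection{Kuznetsov components}\label{subsec-ku}
A GM variety $W$ of dimension $d$, where $3\leq d\leq 6$, is a smooth
$d$-dimensional intersection of the cone over $\Gr(2,5)\subset\mathbb{P}^9$ with a
quadric in a linear subspace $\mathbb{P}^{d+4}\subset\mathbb{P}^{10}$. For even $d$,
it is \emph{Hodge-special} if it has a non-zero rational Hodge class of degree $d$
orthogonal to the classes coming from $\Gr(2,5)$.

Since $\omega_W=\oh_W(2-d)$, the decomposition \eqref{eq-sod} can be rewritten as
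\begin{equation}\label{eq-sod2}
\D^b(W)=\langle\cB_W(-1),\Ku(W),\cB_W,\dots,\cB_W(d-4)\rangle,
\qquad \cB_W(-1)=\langle\oh_W(-1),\cU_W\rangle .
\end{equation}
For $d\geq4$, the functor $\pr_W$ is the projection onto $\Ku(W)$ with respect to
\eqref{eq-sod2}; in \cite{FGLZ25} it is written as a composite of mutations. Let
$\pi_W$ be the right adjoint of the inclusion $\Ku(W)\subset\D^b(W)$. It vanishes on
$\cB_W(-1)$. We put
\[
T_W\colon\Ku(W)\to\Ku(W),\qquad T_WE:=\pi_W(E(-1))[1].
\]
The following theorem collects the known results that we use.

\begin{theorem}\label{thm-known}
Let $W$ be a GM variety of dimension $d\geq3$.
\begin{enumerate}
\item We have $T_W^2\cong\id$. The Serre functor of $\Ku(W)$ is $[2]$ for even $d$
and $T_W[2]$ for odd $d$.
\item For odd $d$, $\Knum(\Ku(W))\cong\ZZ^2$ with Euler form
$\mathrm{diag}(-1,-1)$. For even $d$ and $W$ not Hodge-special,
$\Knum(\Ku(W))\cong\ZZ^2$ with Euler form $\mathrm{diag}(-2,-2)$.
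\item For odd $d$ and any Serre-invariant stability condition on $\Ku(W)$, every
non-zero numerical class is the class of a semistable object.
\end{enumerate}
\end{theorem}

For (1), see \cite[Section 3]{Kuz19}, \cite[Proposition 2.6]{KP18}, and
\cite[Theorem 4.15]{BP23}. It is usually stated for the shifted rotation functor
$E\mapsto\mathbf{L}_{\cB_W}(E(1))[-1]$, which is left adjoint, hence inverse, to
$T_W$. For (2), see \cite[Proposition 3.9]{Kuz09} and
\cite[Proposition 2.25, Lemma 2.27]{KP18}; fivefolds reduce to threefolds by
\cite[Theorem 1.6]{KP23}. Part (3) is \cite[Theorem 1.3(1), Remark 1.5]{PPZ23}.

Now let $j\colon Y\hookrightarrow X$ be as in Theorem \ref{thm-main}, and put
$R:=\pr_X\circ j_*\colon\Ku(Y)\to\Ku(X)$.

\begin{lemma}\label{lem-triangles}
The functor $j^*$ takes $\Ku(X)$ to $\Ku(Y)$, and $R$ is its right adjoint. For
$F\in\Ku(X)$ and $E\in\Ku(Y)$ there are exact triangles
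\[
F\to Rj^*F\to T_XF,\qquad T_YE\to j^*RE\to E .
\]
\end{lemma}

\begin{proof}
We start from the standard triangles for a divisor (see
\cite[Corollary 11.4]{Huy06} for the second):
\begin{equation}\label{eq-divisor}
F\to j_*j^*F\to F(-1)[1],\qquad E(-1)[1]\to j^*j_*E\to E .
\end{equation}
By adjunction, an object $M\in\D^b(Y)$ lies in $\Ku(Y)$ if and only if $j_*M$ is
right orthogonal to $\cB_X(k)$ for $0\leq k\leq n-4$. Both $F$ and $F(-1)$ have this
orthogonality, so $j^*F\in\Ku(Y)$ by the first triangle. The same criterion and
\eqref{eq-sod2} give a triangle
\[
RE\to j_*E\to G,\qquad G\in\cB_X(-1).
\]
Hence $RE\cong\pi_Xj_*E$, so $R$ is right adjoint to $j^*$. As
$j^*G\in\cB_Y(-1)$, we also get $j^*RE\cong\pi_Yj^*j_*E$. Now apply $\pi_X$ and
$\pi_Y$ to the two triangles in \eqref{eq-divisor}.
\end{proof}

\subsection{The Enriques category}\label{subsec-enriques}
Let $(\cK_1,\sigma_1)$ be the Kuznetsov component of the odd-dimensional member of
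$\{X,Y\}$ with its given stability condition, and let $T$ be its involution. Let
$(\cK_2,\sigma_2)$ be the other one. Thus $S_1=T[2]$ and $S_2=[2]$. Put
\[
(\Phi,\Psi):=(R,\,j^*)\quad\text{if } n=4,6,\qquad\qquad
(\Phi,\Psi):=(j^*,\,TR)\quad\text{if } n=5 .
\]
Then $\Psi\dashv\Phi$; for $n=5$ this holds because the left adjoint of $j^*$ is
$S_1^{-1}RS_2\cong TR$. In every case, Lemma \ref{lem-triangles} gives a triangle
\begin{equation}\label{eq-triangle}
TE\to\Psi\Phi E\to E\qquad\text{for each }E\in\cK_1 .
\end{equation}
The functors $\Phi$ and $\Psi$ have adjoints, so they act on numerical classes.
Since $\chi(v,Tw)=\chi(w,v)=\chi(v,w)$, the involution $T$ acts trivially on
$\Knum(\cK_1)$. Therefore
\begin{equation}\label{eq-numerical}
\Psi\Phi v=2v,\qquad\chi(\Phi v,\Phi w)=2\chi(v,w)
\qquad\text{for } v,w\in\Knum(\cK_1).
\end{equation}

By Theorem \ref{thm-known}(3) and the support property, $|Z_1(v)|\geq c\|v\|$ for
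every class $v$. So $Z_1\colon\Knum(\cK_1)\otimes\RR\to\CC$ is an isomorphism.
Order a basis as in Theorem \ref{thm-known}(2) so that its image is positively
oriented. Acting by $\GL$, we may and do assume that its image is $(1,\ii)$. Then
$Z_1$ identifies $\Knum(\cK_1)$ with $\ZZ[\ii]$, and \ref{c-euler} holds. A
semistable object of primitive class is stable, since the classes of its
Jordan--H\"older factors lie on one ray. Thus every primitive class is the class
of a stable object.

By Serre-invariance, $T\cP_1(\phi)=\cP_1(g(\phi))$ for an increasing function $g$.
If $\cP_1(\phi)\neq0$, then $T^2\cong\id$ gives $g(g(\phi))=\phi$, hence
$g(\phi)=\phi$. So $T$ preserves each $\cP_1(\phi)$. This proves \ref{c-serre}, and
\eqref{eq-triangle} yields
\begin{equation}\label{eq-composite}
\Psi\Phi\,\cP_1(\phi)\subset\cP_1(\phi).
\end{equation}

\subsection{The test objects}
It remains to normalize $\sigma_2$ and to verify \ref{c-test}. By Serre duality,
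every $F\in\cK_2$ with $\Ext^{<0}(F,F)=0$ satisfies
\begin{equation}\label{eq-e}
e(F)=2\hom(F,F)-\chi(F,F).
\end{equation}

\begin{lemma}\label{lem-small}
Let $G\in\cK_2$ be an object of primitive class which is not stable. Then
$e(G)\geq8$. If $e(G)=8$, there is an exact triangle $A\to G\to B$ with $A$ and $B$
stable and $\chi(A,A)=\chi(B,B)=-2$.
\end{lemma}

\begin{proof}
By \eqref{eq-e} and Theorem \ref{thm-known}(2), a semistable object $F$ has
$e(F)\geq4$, with equality only if $\chi(F,F)=-2$. By repeated use of
Lemma \ref{lem-mukai}, an object with $r$ HN factors has $e\geq4r$.

There is a triangle $A\to G\to B$ with $A,B\neq0$ and $\Hom(A,B)=0$. If $G$ is not
semistable, take for $A$ its first HN factor. Otherwise, fix a stable subobject $M$
of $G$ in $\cP_2(\phi(G))$, and take for $A$ a maximal subobject all of whose
Jordan--H\"older factors are isomorphic to $M$. Then $\Hom(M,B)=0$ by maximality,
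and $B\neq0$ because $[G]$ is primitive and $G\neq M$.

Lemma \ref{lem-mukai} now gives $e(G)\geq e(A)+e(B)\geq8$. If equality holds, then
$e(A)=e(B)=4$, so $A$ and $B$ are semistable with $\chi(A,A)=\chi(B,B)=-2$. Their
classes are then primitive, so they are stable by the first assertion.
\end{proof}

\begin{proposition}\label{prop-test}
Let $E,E'\in\cK_1$ be stable objects of mass $1$ and of phases $\theta$ and
$\theta+\frac12$. Then $\Phi E$ and $\Phi E'$ are stable, and
$|\phi(\Phi E')-\phi(\Phi E)|<1$.
\end{proposition}

\begin{proof}
Choose a stable object $D\in\cK_1$ of class $[E]+[E']$ and phase
$\theta+\frac14$. Put $F:=\Phi E$, $F':=\Phi E'$, and $G:=\Phi D$. By
\eqref{eq-numerical}, the classes $[F]$ and $[F']$ are orthogonal and of square
$-2$. So they form a basis of $\Knum(\cK_2)$, and $\pm[F],\pm[F']$ are the only
classes of square $-2$. The class $[G]=[F]+[F']$ is primitive.

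For a stable $M\in\cK_1$, adjunction and \eqref{eq-triangle} give
$\Ext^{<0}(\Phi M,\Phi M)=0$ and $\hom(\Phi M,\Phi M)\leq2$. So
$e(\Phi M)\leq4+2m(M)^2$ by \eqref{eq-e}. In particular,
\[
e(F)\leq 6,\qquad e(F')\leq6,\qquad e(G)\leq8,
\]
and $F$ and $F'$ are stable by Lemma \ref{lem-small}.

To compare their phases, we make two observations. First, by \eqref{eq-composite}
and \eqref{eq-range}, the space $\Ext^k(F,G)=\Ext^k(\Psi\Phi E,D)$ vanishes unless
$0\leq k\leq2$, while $\chi(F,G)=-2$. The same holds for $F'$, so
\begin{equation}\label{eq-ext}
\Ext^1(F,G)\neq0,\qquad\Ext^1(F',G)\neq0 .
\end{equation}
Second, let $M,N\in\cK_2$ be stable with $[M]\neq-[N]$. Since $\Ext^1(M,N)$ is dual
to $\Ext^1(N,M)$, and $M\not\cong N[\pm1]$, we have
\begin{equation}\label{eq-close}
\Ext^1(M,N)\neq0\quad\Longrightarrow\quad|\phi(M)-\phi(N)|<1 .
\end{equation}

\medskip
\textbf{Case I.} \emph{$G$ is stable.} By \eqref{eq-ext} and \eqref{eq-close}, the
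numbers $\pi|\phi(F)-\phi(G)|$ and $\pi|\phi(F')-\phi(G)|$ are less than $\pi$. They
are therefore the angles that $Z_2(F)$ and $Z_2(F')$ make with their sum $Z_2(G)$.
As neither angle is $\pi$, the vectors $Z_2(F)$ and $Z_2(F')$ do not point in
opposite directions. The two angles add up to the angle between these vectors,
which is less than $\pi$. Hence $|\phi(F')-\phi(F)|<1$.

\medskip
\textbf{Case II.} \emph{$G$ is not stable.} Lemma \ref{lem-small} gives a triangle
$A\to G\to B$ with $A$ and $B$ stable and $\{[A],[B]\}=\{[F],[F']\}$. It does not
split: otherwise $\Psi A$, whose class is $2[E]$ or $2[E']$, would be a direct
summand of $\Psi\Phi D\in\cP_1(\theta+\frac14)$. So $|\phi(A)-\phi(B)|<1$ by
\eqref{eq-close}.

By \eqref{eq-ext}, one of $\Ext^1(F,A)$ and $\Ext^1(F,B)$ is non-zero. By
\eqref{eq-close} again, $\phi(F)$ is then at distance less than $2$ from both
$\phi(A)$ and $\phi(B)$. One of $A$ and $B$ has the same class as $F$, so its phase
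is congruent to $\phi(F)$ modulo $2$, and hence equal to it. Likewise, the other one
has phase $\phi(F')$. Thus $|\phi(F')-\phi(F)|=|\phi(A)-\phi(B)|<1$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose stable objects $C_0,C_{1/2}\in\cK_1$ with central charges $1,\ii$ and phases
$0,\frac12$. By Proposition \ref{prop-test}, their images under $\Phi$ are stable,
say of phases $\gamma$ and $\gamma'$. Applied to the pairs $(C_0,C_{1/2})$ and
$(C_{1/2},C_0[1])$, the proposition gives $|\gamma'-\gamma|<1$ and
$|\gamma+1-\gamma'|<1$. That is,
\[
0<\gamma'-\gamma<1 .
\]
After acting on $\sigma_2$ by $\GL$, we may therefore assume that $\Phi C_0$ and
$\Phi C_{1/2}$ have central charges $1,\ii$ and phases $0,\frac12$. This gives
\ref{c-test} and $Z_2\circ\Phi=Z_1$. The classes of $\Phi C_0$ and $\Phi C_{1/2}$
span $\Knum(\cK_2)$, so \eqref{eq-numerical} gives $Z_1\circ\Psi=2Z_2$. Together
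with \eqref{eq-composite}, this is \ref{c-functors}. Conditions \ref{c-serre} and
\ref{c-euler} were checked in Section \ref{subsec-enriques}, so
Theorem \ref{thm-criterion} applies.

Part (2) is the case $(\Theta,\Theta')=(j^*,R)$. For $n=4,6$, part (1) is the case
$(\Theta,\Theta')=(R,j^*)$. For $n=5$, it follows from the case
$(\Theta,\Theta')=(TR,j^*)$, because the involution $T$ preserves stability and
semistability.
\end{proof}

\begin{remark}\label{rmk-unique}
Every stability condition on $\cK_2$ is Serre-invariant, so $\sigma_2$ was
arbitrary. After normalization it satisfies $Z_2=\frac12Z_1\circ\Psi$ and
$\cP_2(\phi)=\{F:\Psi F\in\cP_1(\phi)\}$, so it is determined by $\sigma_1$. Hence
the stability conditions on $\cK_2$ form a single $\GL$-orbit, which recovers
\cite[Proposition 4.13]{FGLZ25}.
\end{remark}

\end{document}
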